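\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\Res}{Res}

\title[The Optimal Weyl Remainder on Manifolds with Ends]{On the Optimal Remainder in the Weyl Formula\\ for Operators on Manifolds with Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

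\begin{document}

\begin{abstract}
Let $P$ be a positive selfadjoint elliptic $SG$-classical operator of order $(m,\mu)$, $m,\mu>0$, $m\ne\mu$, on an $n$-dimensional manifold with ends. We determine its counting function up to an error $O(\lambda^{(n-1)/\min\{m,\mu\}})$. This is smaller than the previously known error for all $n,m,\mu$, and we prove that it is optimal. A second term appears when the ratio of the larger order to the smaller one is at most $\frac n{n-1}$. For $n\ge2$ we obtain a further term when the periodic trajectories of one component of the principal symbol have measure zero. For $m=\mu$, the method weakens the dynamical hypothesis in a theorem of Coriasco and Doll.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about the counting function
\[
N_P(\lambda)=\#\{j\colon\lambda_j\le\lambda\}
\]
of the eigenvalues $\lambda_1\le\lambda_2\le\dots$ of a positive, selfadjoint, elliptic $SG$-classical operator $P$ on an $n$-dimensional manifold with ends $M$. Our purpose is to find the true order of the remainder in the Weyl formula for $N_P(\lambda)$ as $\lambda\to+\infty$. In suitable coordinates, an $SG$-operator of order $(m,\mu)$ has a symbol satisfying
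\begin{equation}\label{eq:SG}
|\partial_\xi^\alpha\partial_x^\beta p(x,\xi)|\le C_{\alpha\beta}\jp{\xi}^{m-|\alpha|}\jp{x}^{\mu-|\beta|},\qquad \jp{y}=(1+|y|^2)^{1/2}.
\end{equation}
The calculus is due to C.~Parenti \cite{Pa} and H.O.~Cordes \cite{Co} on $\R^n$, and to E.~Schrohe \cite{Sc} and R.~Melrose \cite{Me} on manifolds. We write $EL^{m,\mu}_\cl(M)$ for the elliptic classical operators. The basic example is
\begin{equation}\label{eq:model}
P_{m,\mu}=\jp{x}^{\mu/2}\jp{D}^m\jp{x}^{\mu/2}\quad\text{on }\R^n.
\end{equation}
For $m,\mu>0$ we use throughout the notation
\[
m_-=\min\{m,\mu\},\qquad m_+=\max\{m,\mu\},\qquad \nu=\frac{m_+}{m_-},\qquad \gamma=\frac{n-1}{m_-}.
\]

For an operator of order $m$ on a closed manifold, L.~H\"ormander \cite{Ho68} obtained the optimal remainder $O(\lambda^{(n-1)/m})$. J.J.~Duistermaat and V.~Guillemin \cite{DG} found a second term when the periodic trajectories have measure zero. Remainders of the same quality are known for many differential operators with singular or growing coefficients, see V.~Ivrii \cite{Iv98,Iv16}. For $SG$-operators, the leading term was found by L.~Maniccia and P.~Panarese \cite{MP}, and remainder estimates were given by F.~Nicola \cite{Ni} and by U.~Battisti and S.~Coriasco \cite{BC}. For $m\neq\mu$, S.~Coriasco and L.~Maniccia \cite{CM} proved that
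\begin{equation}\label{eq:CM}
N_P(\lambda)=c_0\lambda^{\frac n{m_-}}+O\big(\lambda^{\frac n{m_+}}\big)+O\big(\lambda^{\frac n{m_-}-\frac1{m_+}}\big).
\end{equation}
For $m=\mu$, S.~Coriasco and M.~Doll \cite{CD} later proved that
\begin{equation}\label{eq:CD}
N_P(\lambda)=d_0\lambda^{\frac nm}\log\lambda+d_1\lambda^{\frac nm}+O(\lambda^\gamma\log\lambda),
\end{equation}
and they obtained a third term under a dynamical hypothesis. As far as we know, \eqref{eq:CM} and \eqref{eq:CD} are the best estimates available for this class. They are the ones used in the recent paper \cite{CKW}.

We show that the last error term in \eqref{eq:CM} can be lowered to $O(\lambda^\gamma)$, and that the other one, whenever it matters, comes from an explicit term of the expansion.

\begin{theorem}\label{thm:main}
Let $P\in EL^{m,\mu}_\cl(M)$ be positive and selfadjoint, with $m,\mu>0$ and $m\ne\mu$. If $n\ge2$, then, for $\lambda\to+\infty$,
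\begin{equation}\label{eq:main}
N_P(\lambda)=
\begin{cases}
c_0\lambda^{\frac n{m_-}}+c_1\lambda^{\frac n{m_+}}+O(\lambda^\gamma)&\text{for }\nu<\frac n{n-1},\\[2pt]
c_0\lambda^{\frac n{m_-}}+c_{\log}\lambda^\gamma\log\lambda+O(\lambda^\gamma)&\text{for }\nu=\frac n{n-1},\\[2pt]
c_0\lambda^{\frac n{m_-}}+O(\lambda^\gamma)&\text{for }\nu>\frac n{n-1}.
\end{cases}
\end{equation}
If $n=1$, then $N_P(\lambda)=c_0\lambda^{1/m_-}+c_1\lambda^{1/m_+}+c_{\log}\log\lambda+O(1)$. The constants are given by \eqref{eq:c0}--\eqref{eq:clog}.
\end{theorem}

The principal symbol of $P$ has three components $p_\psi,p_e,p_{\psi e}$, each defined on its own symplectic manifold (see Section \ref{sec:calc}). By the \emph{dominant symbol} we mean $p_\psi$ if $m<\mu$, $p_e$ if $m>\mu$, and $p_{\psi e}$ if $m=\mu$.

\begin{theorem}\label{thm:DG}
Let $n\ge2$ and let $P\in EL^{m,\mu}_\cl(M)$, $m,\mu>0$, be positive and selfadjoint. Assume that the periodic points of the Hamiltonian flow of the dominant symbol form a set of measure zero.
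\begin{itemize}
\item[i)] If $m\ne\mu$, the remainder in \eqref{eq:main} equals $c_2\lambda^\gamma+o(\lambda^\gamma)$.
\item[ii)] If $m=\mu$, the remainder in \eqref{eq:CD} equals $d_2\lambda^\gamma\log\lambda+o(\lambda^\gamma\log\lambda)$.
\end{itemize}
The constants $c_2,d_2$ are determined by the residue at $z=\gamma$ in \eqref{eq:res}.
\end{theorem}

Without a dynamical hypothesis, Theorem \ref{thm:main} cannot be improved. For $n=1$ this is clear, because $N_P$ has integer jumps. In higher dimensions we prove the following.

\begin{theorem}\label{thm:sharp}
For all $n\ge2$ and $m,\mu>0$ with $m\ne\mu$, there is a positive selfadjoint $P\in EL^{m,\mu}_\cl(\R^n)$ such that
\[
\limsup_{\lambda\to+\infty}\lambda^{-\gamma}|N_P(\lambda)-f(\lambda)|>0
\]
for every finite linear combination $f$ of functions $\lambda^a(\log\lambda)^b$.
\end{theorem}

Since $\gamma=\frac n{m_-}-\frac1{m_-}<\frac n{m_-}-\frac1{m_+}$, Theorem \ref{thm:main} improves \eqref{eq:CM} by a power of $\lambda$ in every case. A threshold analogous to $\nu=\frac n{n-1}$ occurs for tensor products of operators, see U.~Battisti, M.~Borsero and S.~Coriasco \cite{BBC}.

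For $n\ge2$, the operator \eqref{eq:model} satisfies the hypothesis of Theorem \ref{thm:DG} whenever $\nu\ne2$ (Proposition \ref{prop:model}). The conclusion of part ii) is obtained in \cite{CD} under the assumption that periodic points are negligible for the flow induced on the corner $\{|x|=|\xi|=1\}$. Our assumption is weaker, because a trajectory whose projection to the corner is closed need not be closed itself. In particular it holds for $P_{m,m}$, for which the assumption of \cite{CD} fails.

The proof compares $N_P(\lambda)$ with the volume of $\{p\le\lambda\}$, where $p$ is a complete Weyl symbol of $P$. We use Ivrii's rescaling technique \cite{Iv98,Iv16}. In the region $\jp x\asymp R$, $\jp\xi\asymp\rho$, $R^\mu\rho^m=\lambda$, the operator $P/\lambda$ is semiclassical with parameter $h=(R\rho)^{-1}$. This region contributes $O(h^{1-n})$ to the error, and for $m\neq\mu$, $n\ge2$ these contributions form a geometric series. For $n=1$ a virial identity replaces the summation.

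The estimate in a single region is a version of the local semiclassical Weyl law (see \cite{DS,Iv98,PR}). We need it uniformly in the scales, so we prove it from the symbolic calculus. In doing so we use commutators instead of Fourier integral operators, in the spirit of \cite{Iv98} and of L.~Zielinski \cite{Zi}, and we isolate the periodic points as in \cite{DG}.

Section \ref{sec:calc} fixes the setting and lists the standard facts that we use. In Section \ref{sec:red} we reduce Theorems \ref{thm:main} and \ref{thm:DG} to an estimate near the energy surface, which is proved in Section \ref{sec:proof}. Section \ref{sec:ex} contains the proof of Theorem \ref{thm:sharp} and the study of \eqref{eq:model}. Four auxiliary results are proved in the Appendix.

\section{The $SG$-classical calculus on manifolds with ends}\label{sec:calc}

\begin{definition}
A manifold with ends is a connected manifold $M=\mathscr M\cup_X([1,\infty)\times X)$, where $\mathscr M$ is a compact $n$-dimensional manifold with boundary $X\neq\emptyset$.
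\end{definition}

The manifolds of \cite{CM} correspond to $X=\Sph^{n-1}$, and those of \cite{CD} to general $X$. For $n=1$ we have $M=\R$.

We regard the end as part of the cone $Y=(0,\infty)\times X$ and denote the radial variable by $|x|$. On $Y$ we use \emph{conic charts} $(r,\vartheta)\mapsto r\,\iota(\vartheta)\in\R^n$, where $\iota$ is a diffeomorphism between open subsets of $X$ and of $\Sph^{n-1}$. The transition maps are homogeneous of degree one, so the maps
\[
\kappa_{R,\rho}(x,\xi)=(Rx,\rho\xi),\qquad R,\rho>0,
\]
are well defined on $T^*Y$. The map $\kappa_{1,\rho}$ is also defined on $T^*M$. We extend $|x|^2$ smoothly to $M$, with values in $[0,1)$ in the interior of $\mathscr M$. We define $|\xi|$ by a metric $dr^2+r^2g_X$ on $Y$, and by a metric on $M$ which agrees with it on the end. All volumes are symplectic volumes, and $\{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$. The notation $f\asymp g$ means that $f/g$ lies between two positive constants.

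The class $S^{m,\mu}$ consists of the symbols of order $m$ on $T^*M$ which satisfy \eqref{eq:SG} on closed subcones of conic charts. Such a symbol $a$ is classical, $a\in S^{m,\mu}_\cl$, if $\jp\xi^{-m}\jp x^{-\mu}a$ is smooth up to the boundary of the compactification of $T^*M$ with boundary defining functions $u=1/|\xi|$ and $v=1/|x|$. This is equivalent to the definition by double asymptotic expansions, see \cite{ES,Me}. The corresponding classes of operators are $L^{m,\mu}$ and $L^{m,\mu}_\cl$.

We let operators act on half-densities. Operators on functions are reduced to this case by conjugation with the square root of the density, which changes neither the spectrum nor the principal symbol.

The principal symbol of $p\in S^{m,\mu}_\cl$ consists of the following limits, which exist in the $C^\infty$ topology:
\begin{equation}\label{eq:princ}
\begin{aligned}
p_\psi&=\lim_{\rho\to\infty}\rho^{-m}\,p\circ\kappa_{1,\rho}&&\text{on }\Omega_\psi=T^*M\setminus0,\\
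p_e&=\lim_{R\to\infty}R^{-\mu}\,p\circ\kappa_{R,1}&&\text{on }\Omega_e=T^*Y,\\
p_{\psi e}&=\lim_{R,\rho\to\infty}R^{-\mu}\rho^{-m}\,p\circ\kappa_{R,\rho}&&\text{on }\Omega_{\psi e}=T^*Y\setminus0.
\end{aligned}
\end{equation}
Ellipticity means that these three functions vanish nowhere.

Fix a finite atlas of relatively compact and conic charts, a subordinate partition of unity $\{\theta_k\}$, and real functions $\chi_k$ supported in the charts and equal to $1$ near $\supp\theta_k$. We take $\theta_k,\chi_k$ homogeneous of degree $0$ for large $|x|$. Using the Weyl quantization in each chart, set
\[
\Op(a)=\sum_k\chi_k\,(\theta_ka)^w(x,D)\,\chi_k .
\]
When $M=\R^n$ we simply take $\Op(a)=a^w(x,D)$.

\begin{proposition}\label{prop:calc}
\begin{itemize}
\item[i)] $\Op(1)=I$ and $\Op(a)^*=\Op(\bar a)$. Moreover $L^{m,\mu}=\Op(S^{m,\mu})+L^{-\infty,-\infty}$, and likewise for the classical classes.
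\item[ii)] Bounded subsets of $L^{0,0}$ are bounded in the operator norm on $L^2(M)$. Bounded subsets of $L^{-n-1,-n-1}$ are bounded in the trace norm. For $a\in C_c^\infty(T^*M)$ we have $\tr\Op(a)=(2\pi)^{-n}\int a$.
\item[iii)] There are bidifferential operators $\Gamma_l$, with $\Gamma_0(a,b)=ab$ and $\Gamma_1(a,b)=\frac1{2i}\{a,b\}$, such that for $a\in S^{m_1,\mu_1}$, $b\in S^{m_2,\mu_2}$ and all $l,J$,
\begin{gather*}
\Gamma_l(a,b)\in S^{m_1+m_2-l,\,\mu_1+\mu_2-l},\\
\Op(a)\Op(b)-\sum_{l<J}\Op(\Gamma_l(a,b))\in L^{m_1+m_2-J,\,\mu_1+\mu_2-J},
\end{gather*}
with continuous dependence on $(a,b)$. If $M=\R^n$, then $\Gamma_2(a,b)=\Gamma_2(b,a)$.
\end{itemize}
\end{proposition}

These are standard properties of the calculus, see \cite{Co,ES,Sc} and \cite[Section 18.5]{Ho3}. The trace formula holds because $\sum\chi_k^2\theta_k=1$. The form of $\Gamma_1$ comes from the Weyl composition formula: on half-densities, a change of coordinates alters the Weyl symbol only by terms two orders lower, see \cite[Chapter 9]{Zw}.

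From now on, $P\in EL^{m,\mu}_\cl(M)$ is positive and selfadjoint, and $m,\mu>0$. Then $P$ has an orthonormal basis of Schwartz eigenfunctions $e_j$, see \cite{MP,CD}. For large $K$ we have $\sum_j(1+\lambda_j)^{-K}<\infty$, since $(1+P)^{-K}\in L^{-Km,-K\mu}$. We write
\begin{equation}\label{eq:p}
P=\Op(p)\mod L^{-\infty,-\infty},\qquad p\in S^{m,\mu}_\cl\text{ real},\qquad p\asymp\jp x^\mu\jp\xi^m .
\end{equation}
The last relation holds outside a compact set by ellipticity and positivity, and we modify $p$ on that set so that it holds everywhere. Since $\xi\cdot\partial_\xi p-mp$ has order $(m-1,\mu)$ and $x\cdot\partial_xp-\mu p$ has order $(m,\mu-1)$, there is $R_0>1$ such that
\begin{equation}\label{eq:euler}
\xi\cdot\partial_\xi p\ge\tfrac m2\,p\quad\text{for }|\xi|\ge R_0,\qquad x\cdot\partial_xp\ge\tfrac\mu2\,p\quad\text{for }|x|\ge R_0 .
\end{equation}

\section{Spectral asymptotics and phase space volume}\label{sec:red}

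With $p$ as in \eqref{eq:p}, set
\[
V(\lambda)=(2\pi)^{-n}\vol\{p\le\lambda\},\qquad Z(z)=(2\pi)^{-n}\int_{T^*M}p^{-z},\quad\operatorname{Re}z>\frac n{m_-}.
\]
Theorems \ref{thm:main} and \ref{thm:DG} follow at once from the next two statements.

\begin{theorem}\label{thm:NV}
If $m\neq\mu$, then $N_P(\lambda)-V(\lambda)=O(\lambda^\gamma)$. If $m=\mu$, then $N_P(\lambda)-V(\lambda)=O(\lambda^\gamma\log\lambda)$. Under the hypotheses of Theorem \ref{thm:DG}, both estimates hold with $o$ in place of $O$.
\end{theorem}

To describe $V$, let $\Sigma=\{|x|=|\xi|=1\}\subset T^*Y$, with the measure $d\sigma$ defined by $dx\,d\xi=|x|^{n-1}|\xi|^{n-1}d|x|\,d|\xi|\,d\sigma$. For $|x|,|\xi|\ge1$ we have $p=u^{-m}v^{-\mu}\tilde p(u,v,\sigma)$, where $\tilde p$ is smooth and positive on $[0,1]^2\times\Sigma$.

\begin{proposition}\label{prop:vol}
The function $Z$ extends meromorphically to $\mathbb C$. Its poles belong to the sequences $\frac{n-j}m$ and $\frac{n-k}\mu$, $j,k=0,1,\dots$. They are simple, except that a point common to both sequences may be a double pole. For some $\delta>0$,
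\begin{equation}\label{eq:res}
V(\lambda)=\sum_{\zeta\ge\gamma}\Res_{z=\zeta}\frac{Z(z)\lambda^z}z+O(\lambda^{\gamma-\delta}).
\end{equation}
For $m\ne\mu$, this sum consists of the explicit terms in Theorem \ref{thm:main} and of a multiple of $\lambda^\gamma$. If $m<\mu$, then
\begin{align}
c_0&=(2\pi)^{-n}\vol\{p_\psi\le1\},\label{eq:c0}\\
c_1&=(2\pi)^{-n}\lim_{R\to\infty}\big[\vol\{p_e\le1,\ |\xi|\le R\}-\vol\{p_{\psi e}\le1,\ |\xi|\le R\}\big].\label{eq:c1}
\end{align}
If $m>\mu$, the same formulae hold with $p_\psi$ and $p_e$ exchanged and with $|x|$ in place of $|\xi|$. In both cases
\begin{equation}\label{eq:clog}
c_{\log}=-\frac1{(2\pi)^nm\mu}\int_\Sigma p_{\psi e}^{-\gamma}\;\partial_u^j\partial_v^k\log\tilde p\,\big|_{u=v=0}\,d\sigma,\qquad j=n-m\gamma,\quad k=n-\mu\gamma .
\end{equation}
The formulae for $c_1$ and $c_{\log}$ apply in the cases where these constants occur in Theorem \ref{thm:main}.
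\end{proposition}

Proposition \ref{prop:vol} is proved in the Appendix. We now begin the proof of Theorem \ref{thm:NV}. For $a\in S^{0,0}$ define
\[
\cR_\lambda(a)=\sum_{\lambda_j\le\lambda}(\Op(a)e_j,e_j)-(2\pi)^{-n}\int_{p\le\lambda}a,
\]
so that $N_P(\lambda)-V(\lambda)=\cR_\lambda(1)$. Fix a real $g\in C_c^\infty((\frac12,2))$ with $g=1$ on $[\frac34,\frac43]$. Only the region $p\asymp\lambda$ contributes to $\cR_\lambda$:

\begin{lemma}\label{lem:ell}
For every $a\in S^{0,0}$ we have $\cR_\lambda(a)=\cR_\lambda\big(a\,g(p/\lambda)^2\big)+O(\lambda^{-\infty})$.
\end{lemma}

\begin{proof}
Let $b$ range over a bounded subset of some $S^{m',\mu'}$. We claim that, for every $K$,
\begin{equation}\label{eq:ell}
\|\Op(b)e_j\|\le C_K(1+\lambda_j)^{-K}\qquad\text{if }|p-\lambda_j|\ge p/4\text{ on }\supp b.
\end{equation}
Indeed, $b'=b/(p-\lambda_j)$ is then bounded in $S^{m'-m,\mu'-\mu}$, uniformly in $j$. Proposition \ref{prop:calc} gives
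\[
0=\Op(b')(P-\lambda_j)e_j=\Op(b)e_j+\Op(b_1)e_j+Se_j .
\]
Here $b_1=\sum_{1\le l<J}\Gamma_l(b',p)$ is bounded in $S^{m'-1,\mu'-1}$ and supported in $\supp b$, and $S$ is bounded in $L^{m'-J,\mu'-J}$. After $J$ such steps we get $\Op(b)e_j=S'e_j$, with $S'$ bounded in $L^{m'-J,\mu'-J}$. For large $J$ the operators $S'(1+P)^K$ are uniformly bounded on $L^2$, and \eqref{eq:ell} follows.

Write $1-g^2=f_-+f_+$, with $f_-$ supported in $(-\infty,\frac34]$ and $f_+$ in $[\frac43,\infty)$. The symbols $a_\pm=af_\pm(p/\lambda)$ are bounded in $S^{0,0}$, and $\lambda^Ka_+$ is bounded in $S^{Km,K\mu}$. Since $a_-$ has compact support in $\{p<\lambda\}$, the trace formula gives
\[
\cR_\lambda(a_-)=-\sum_{\lambda_j>\lambda}(\Op(a_-)e_j,e_j),\qquad\text{while}\qquad \cR_\lambda(a_+)=\sum_{\lambda_j\le\lambda}(\Op(a_+)e_j,e_j).
\]
Both sums are $O(\lambda^{-\infty})$, by \eqref{eq:ell} applied to $a_-$ and to $\lambda^Ka_+$ respectively.
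\end{proof}

Near the energy surface we shall use the following Tauberian theorem. It is a small variant of the smoothing inequality of C.-G.~Esseen \cite{Es}; a proof is given in the Appendix.

\begin{theorem}\label{thm:taub}
Let $\mathfrak m$ be a finite real measure on $\R$, let $D(\tau)=\mathfrak m((-\infty,\tau])$, and let $\widehat{\mathfrak m}(s)=\int e^{-is\tau}d\mathfrak m(\tau)$. Assume that, for some $\Lambda,\varepsilon\ge0$,
\[
D(\tau')-D(\tau)\ge-\Lambda(\tau'-\tau)-\varepsilon\qquad\text{whenever }\tau\le\tau'.
\]
Then, for every $S>0$ and with an absolute constant $C_0$,
\[
\sup|D|\le\frac1\pi\int_{-S}^S\Big|\frac{\widehat{\mathfrak m}(s)}s\Big|\,ds+C_0\frac\Lambda S+2\varepsilon .
\]
\end{theorem}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:DG}}\label{sec:proof}

It remains to prove Theorem \ref{thm:NV}. We obtain uniformity in the scales by working along sequences.

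\begin{definition}
A \emph{scaling sequence} is a sequence of triples $(\lambda,R,\rho)$, with $\lambda=R^\mu\rho^m\to+\infty$, of one of three types: type $\psi$ if $R=1$; type $e$ if $\rho=1$; type $\psi e$ if $R\to\infty$ and $\rho\to\infty$.
\end{definition}

Fix a scaling sequence of type $\bullet\in\{\psi,e,\psi e\}$. We omit its index and discard finitely many terms whenever necessary. Set
\[
\Omega=\Omega_\bullet,\quad q=p_\bullet,\quad \kappa=\kappa_{R,\rho},\quad h=\frac1{R\rho},\quad H=\frac P\lambda,\quad q_h=\frac{p\circ\kappa}\lambda .
\]
Then $h\to0$, and $q_h\to q$ in $C^\infty$ on compact subsets of $\Omega$ by \eqref{eq:princ}. The function $q$ is positive and homogeneous of positive degree in $\xi$ or in $x$. Hence
\begin{equation}\label{eq:dq}
dq\neq0\quad\text{on }\Omega .
\end{equation}

We call a family in $C_c^\infty(\Omega)$ \emph{bounded} if its supports lie in a fixed compact set and each derivative is uniformly bounded. Its members may depend on $h$ and on other parameters. For $b$ in such a family, $b\circ\kappa^{-1}\in C_c^\infty(T^*M)$, and we set $\Op_h(b)=\Op(b\circ\kappa^{-1})$. The symbol $O_1(\cdot)$ denotes an estimate in trace norm.

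\begin{lemma}\label{lem:sc}
Let $b,c$ be bounded in $C_c^\infty(\Omega)$ and let $K\in\mathbb N$. Then $\Op_h(b)=O_1(h^{-n})$, $\tr\Op_h(b)=(2\pi h)^{-n}\int b$, and
\[
\Op_h(c)\Op_h(b)=\Op_h\Big(cb+\frac h{2i}\{c,b\}+h^2r\Big)+O_1(h^K),
\]
where $r$ is bounded, bilinear in $(c,b)$, and supported in $\supp b\cap\supp c$. The product formula remains true if either factor is replaced by $H$ and its symbol by $q_h$. For supports in a fixed compact set, each bound is at most a constant times a $C^d$ norm of $b$, for some $d$.
\end{lemma}

\begin{proof}
By a dilation, each operator $(\theta_k\cdot b\circ\kappa^{-1})^w(x,D)$ is unitarily equivalent to $b_k^w(x,hD)$, with $b_k$ bounded in $C_c^\infty(\R^{2n})$. Its trace norm is therefore $O(h^{-n})$, see \cite[Chapter 9]{DS}. The trace formula holds because $\kappa$ multiplies volumes by $h^{-n}$.

On the support of $b\circ\kappa^{-1}$ we have $\jp x\asymp R$ and $\jp\xi\asymp\rho$. So $h^{-K}b\circ\kappa^{-1}$ is bounded in $S^{K,K}$ for every $K\ge0$. If $J$ is large, the remainder in Proposition \ref{prop:calc} iii) is thus $O_1(h^K)$, and so is the contribution of $P-\Op(p)$. After composition with $\kappa$, the term $\Gamma_l$ equals $h^l$ times a bounded element of $C^\infty_c(\Omega)$. This also holds when one of the symbols is $p/\lambda$, since $\lambda=R^\mu\rho^m$. Finally, $\{c\circ\kappa^{-1},b\circ\kappa^{-1}\}=h\{c,b\}\circ\kappa^{-1}$.
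\end{proof}

We study $\tr(e^{-isH}\Op_h(a))$ by two estimates. The first is useful for moderate $s$.

\begin{lemma}\label{lem:small}
Let $a$ be bounded in $C_c^\infty(\Omega)$. There are $C,d>0$ such that, for all $s\in\R$,
\[
\Big|(2\pi h)^n\tr\big(e^{-isH}\Op_h(a)\big)-\int e^{-isq_h}a\Big|\le Ch^2|s|\jp s^d .
\]
\end{lemma}

\begin{proof}
Let $a_s=e^{-isq_h}\big(a-\frac{hs}2\{q_h,a\}\big)$. Its derivatives grow polynomially in $s$, and
\[
i\partial_sa_s-q_ha_s-\frac h{2i}\{q_h,a_s\}=\frac{h^2s}{4i}\,e^{-isq_h}\{q_h,\{q_h,a\}\}.
\]
By Lemma \ref{lem:sc}, $(i\partial_s-H)\Op_h(a_s)=O_1(h^{2-n}\jp s^d)$. Duhamel's formula gives
\[
e^{-isH}\Op_h(a)=\Op_h(a_s)+O_1(h^{2-n}|s|\jp s^d).
\]
Now take traces and use $\int e^{-isq_h}\{q_h,a\}=\int\{q_h,e^{-isq_h}a\}=0$.
\end{proof}

The second estimate involves the Hamiltonian flow $\Phi_t$ of $q$ on $\Omega$, which may be incomplete. For $T>0$ let
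\[
\cG_T=\{w\in\Omega\colon\Phi_t(w)\text{ is defined for }|t|\le T,\text{ and }\Phi_t(w)\neq w\text{ for }0<|t|\le T\}.
\]
By \eqref{eq:dq}, periods are locally bounded away from zero. Hence $\cG_T$ is open, and each compact subset of $\Omega$ lies in $\cG_{T_0}$ for some $T_0>0$. Put $U(t)=e^{-itH/h}$. The following form of Egorov's theorem is proved in the Appendix.

\begin{lemma}\label{lem:egorov}
Let $b\in C_c^\infty(\cG_T)$ and $K\in\mathbb N$. There is a bounded family $c_t\in C_c^\infty(\Omega)$, $|t|\le T$, such that
\[
[\Op_h(b),U(t)]=t\,U(t)\Op_h(c_t)+O_1(h^K)
\]
uniformly in $t$. As $h\to0$, $c_t(w)$ converges to $c(t,w)=\int_0^1\{q,b\}(\Phi_{\theta t}(w))\,d\theta$, uniformly on compact subsets of $[-T,T]\times\cG_T$.
\end{lemma}

\begin{lemma}\label{lem:large}
Let $a$ be bounded in $C_c^\infty(\Omega)$, with supports in a compact set $\cK\subset\cG_T$. Then, for every $J$,
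\[
\big|\tr\big(e^{-isH}\Op_h(a)\big)\big|\le C_Jh^{-n}\jp s^{-J},\qquad|s|\le T/h .
\]
\end{lemma}

\begin{proof}
We may assume $|s|\ge1$. Put $t=hs$, so that $h\le|t|\le T$ and $e^{-isH}=U(t)$.

In Lemma \ref{lem:egorov} we have $c(0,w)=\{q,b\}(w)$, and $c(t,w)=t^{-1}(b(\Phi_t(w))-b(w))$ for $t\neq0$. So for each $(t_0,w_0)\in[-T,T]\times\cK$ we can choose $b\in C_c^\infty(\cG_T)$ with $c(t_0,w_0)\neq0$. For $t_0=0$ this follows from \eqref{eq:dq}, and for $t_0\ne0$ from $\Phi_{t_0}(w_0)\ne w_0$. By compactness, we can divide $[-T,T]$ into finitely many intervals and split $a$ by a finite partition of unity so that a single $b$ serves for each pair of pieces. We may therefore assume that $|c_t|\ge\varepsilon>0$ on $\supp a$, for the values of $t$ considered.

Take $K=J+1$, $B=\Op_h(b)$ and $A=\Op_h(a/c_t)$. Since $\tr([B,U(t)]A)=\tr(U(t)[A,B])$, Lemma \ref{lem:egorov} gives
\[
t\,\tr\big(U(t)\Op_h(c_t)A\big)=\tr\big(U(t)[A,B]\big)+O(h^K).
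\]
By Lemma \ref{lem:sc},
\[
\Op_h(c_t)A=\Op_h(a+ha_1)+O_1(h^K),\qquad[A,B]=h\Op_h(a_2)+O_1(h^K),
\]
with $a_1,a_2$ bounded and supported in $\supp a$. Dividing by $t=hs$ we find
\[
\tr\big(U(t)\Op_h(a)\big)=s^{-1}\tr\big(U(t)\Op_h(a_2-ta_1)\big)+O(h^J).
\]
The symbol $a_2-ta_1$ satisfies the same assumptions as $a$. After $J$ steps we obtain the bound $C(|s|^{-J}h^{-n}+h^J)$. This suffices, because $h\le T/|s|$.
\end{proof}

We call a point of $\Omega$ \emph{exceptional} if its trajectory is periodic or is not defined for all times.

\begin{proposition}\label{prop:local}
Let $a$ be real and bounded in $C_c^\infty(\Omega)$. Then $\cR_\lambda(a\circ\kappa^{-1})=O(h^{1-n})$. If the exceptional points have measure zero, then $\cR_\lambda(a\circ\kappa^{-1})=o(h^{1-n})$.
\end{proposition}

\begin{proof}
Take a real $\beta\in C_c^\infty(\Omega)$ equal to $1$ on the supports of the family $a$, and a large constant $C$. Then $a=(\beta\sqrt{C+a})^2-(\beta\sqrt C)^2$. So we may assume that $a=b^2$, with $b$ real, bounded, and supported in a fixed compact set $\cK$.

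For $0\le f\in C_c^\infty(\Omega)$ put $\Lambda_h(f)=\sup_\tau\frac d{d\tau}\int_{q_h\le\tau}f$, and define $\Lambda(f)$ in the same way with $q$. By \eqref{eq:dq}, the derivative exists and is the integral of $f$ over the level set with respect to Liouville measure. Hence $\Lambda_h$ is monotone in $f$, and $\Lambda_h(f)\to\Lambda(f)<\infty$ for fixed $f$.

\emph{Step 1.} Suppose that $\cK\subset\cG_T$. Let $D=F-G$, where
\[
F(\tau)=(2\pi h)^n\tr\big(\mathbf 1_{(-\infty,\tau]}(H)\Op_h(b^2)\big),\qquad G(\tau)=\int_{q_h\le\tau}b^2 .
\]
Then $\cR_\lambda(b^2\circ\kappa^{-1})=(2\pi h)^{-n}D(1)$. We have $\Op_h(b^2)=\Op_h(b)^2+O_1(h^{2-n})$ and $\Op_h(b)^2\ge0$. Therefore $F(\tau')-F(\tau)\ge-Ch^2$ for $\tau\le\tau'$. So Theorem \ref{thm:taub} applies to $\mathfrak m=dD$, with $\Lambda=\Lambda_h(b^2)$ and $\varepsilon=Ch^2$.

By \eqref{eq:dq} and integration by parts, $\int e^{-isq_h}b^2=O(\jp s^{-\infty})$ uniformly in $h$. Together with Lemmas \ref{lem:small} and \ref{lem:large}, this gives
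\[
|\widehat{\mathfrak m}(s)|\le C_J\min\{h^2|s|\jp s^d,\ \jp s^{-J}\},\qquad|s|\le T/h .
\]
We use the first bound for $|s|\le h^{-1/(2d+2)}$, and the second, with $J\ge3d+3$, for the remaining $s$. This yields $\int_{|s|\le T/h}|\widehat{\mathfrak m}(s)/s|\,ds=O(h^{3/2})$. Taking $S=T/h$, we conclude that
\begin{equation}\label{eq:local}
\limsup h^{n-1}|\cR_\lambda(b^2\circ\kappa^{-1})|\le\frac{C_0}T\limsup\Lambda_h(b^2).
\end{equation}
Every compact $\cK$ lies in some $\cG_{T_0}$, so the first assertion follows.

\emph{Step 2.} Suppose that the exceptional set has measure zero. The dilations in $\xi$ (for types $\psi$ and $\psi e$) or in $x$ (for type $e$) map trajectories to trajectories, with a linear change of time. They also permute the level sets of $q$ transitively. Hence the exceptional set has Liouville measure zero in \emph{every} level set.

Choose $T_0$ with $\cK\subset\cG_{T_0}$, and fix $T>0$. The set $\mathcal B=\cK\setminus\cG_T$ is compact and consists of exceptional points. Choose $\vartheta_l\in C_c^\infty(\Omega;[0,\frac\pi2])$, equal to $\frac\pi2$ near $\mathcal B$, and decreasing to $0$ outside $\mathcal B$ as $l\to\infty$. The functions $\tau\mapsto\frac d{d\tau}\int_{q\le\tau}\sin^2\vartheta_l$ are continuous, have compact support, and decrease to zero. By Dini's theorem, $\Lambda(\sin^2\vartheta_l)\to0$.

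Apply \eqref{eq:local} to $b\cos\vartheta_l$ with time $T$, and to $b\sin\vartheta_l$ with time $T_0$. We get
\[
\limsup h^{n-1}|\cR_\lambda(b^2\circ\kappa^{-1})|\le C\big(T^{-1}+T_0^{-1}\Lambda(\sin^2\vartheta_l)\big),
\]
with $C$ independent of $T$ and $l$. Let $l\to\infty$ and then $T\to\infty$.
\end{proof}

For $m\neq\mu$, trajectories of the dominant symbol can reach infinity in finite time. The next lemma, proved in the Appendix, explains why Theorem \ref{thm:DG} needs no assumption about them.

\begin{lemma}\label{lem:complete}
If $n\ge2$, the trajectory of almost every point under the flow of the dominant symbol is defined for all times.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:NV} when $n\ge2$ or $m=\mu$]
Choose a real $\phi\in C_c^\infty((\frac12,2))$ with $\sum_{k\ge0}\phi(2^{-k}t)^2=1$ for $t\ge1$. Set
\[
b_{k,\lambda}=\phi(2^{-k}\jp x)\,g(p/\lambda),\qquad\rho_k=(2^{-k\mu}\lambda)^{1/m},\qquad h_k=(2^k\rho_k)^{-1}.
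\]
By Lemma \ref{lem:ell},
\begin{equation}\label{eq:sum}
N_P(\lambda)-V(\lambda)=\sum_k\cR_\lambda(b_{k,\lambda}^2)+O(\lambda^{-\infty}).
\end{equation}
The symbols $b_{k,\lambda}$ are bounded in $S^{0,0}$, and are supported where $\jp x\asymp2^k$ and $\jp\xi\asymp\rho_k$. In particular, only the $O(\log\lambda)$ indices with $\rho_k\ge\varepsilon_0$ occur, for some fixed $\varepsilon_0>0$.

Consider any sequence of such pairs $(k,\lambda)$ with $\lambda\to\infty$. Along a subsequence, one of the following holds, and we choose $(R,\rho)$ as indicated:
\begin{itemize}
\item[($\psi$)] $k$ is bounded, and $(R,\rho)=(1,\lambda^{1/m})$;
\item[($e$)] $\rho_k$ is bounded, and $(R,\rho)=(\lambda^{1/\mu},1)$;
\item[($\psi e$)] $k\to\infty$ and $\rho_k\to\infty$, and $(R,\rho)=(2^k,\rho_k)$.
\end{itemize}
In each case we obtain a scaling sequence of that type, with $h\asymp h_k$ and with $b_{k,\lambda}\circ\kappa$ bounded in $C_c^\infty(\Omega)$. By Proposition \ref{prop:local}, $h_k^{n-1}\cR_\lambda(b_{k,\lambda}^2)$ is bounded along the subsequence. As the sequence was arbitrary,
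\begin{equation}\label{eq:unif}
|\cR_\lambda(b_{k,\lambda}^2)|\le Ch_k^{1-n}\qquad\text{for all $k$ and all large $\lambda$}.
\end{equation}
With $\alpha=(n-1)(\nu-1)$ we have
\[
h_k^{1-n}=\begin{cases}\lambda^\gamma\,2^{-k\alpha}&\text{for }m<\mu,\\ \lambda^\gamma\rho_k^{-\alpha}&\text{for }m>\mu,\\ \lambda^\gamma&\text{for }m=\mu.\end{cases}
\]
If $m\ne\mu$ and $n\ge2$, then $\alpha>0$. The sum in \eqref{eq:sum} is then bounded by a geometric series and is $O(\lambda^\gamma)$. If $m=\mu$, it is $O(\lambda^\gamma\log\lambda)$.

Now assume the hypotheses of Theorem \ref{thm:DG}. By Lemma \ref{lem:complete}, the second part of Proposition \ref{prop:local} applies to all scaling sequences whose type is that of the dominant symbol.

Let $m<\mu$ and fix $L>1$. The finitely many terms with $2^k\le L$ fall under ($\psi$), so they are $o(\lambda^\gamma)$. By \eqref{eq:unif}, the other terms add up to at most $CL^{-\alpha}\lambda^\gamma$. Letting $L\to\infty$, we see that the sum is $o(\lambda^\gamma)$.

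Let $m>\mu$. The number of terms with $\varepsilon_0\le\rho_k\le L$ is bounded independently of $\lambda$, and these terms fall under ($e$). We conclude in the same way.

Let $m=\mu$ and $\varepsilon>0$. There is $L$ such that $|\cR_\lambda(b_{k,\lambda}^2)|\le\varepsilon\lambda^\gamma$ whenever $2^k\ge L$ and $\rho_k\ge L$. Otherwise a sequence of type $\psi e$ would contradict Proposition \ref{prop:local}. The number of the remaining terms is bounded independently of $\lambda$. Hence the sum is at most $C\varepsilon\lambda^\gamma\log\lambda+C_\varepsilon\lambda^\gamma$ in absolute value, as required.
\end{proof}

For $n=1$ this summation would lose a factor $\log\lambda$. We avoid the loss by writing the identity operator as a commutator on the ends.

\begin{proof}[Proof of Theorem \ref{thm:NV} when $n=1$ and $m\neq\mu$]
Here $M=\R$. Conjugation by the Fourier transform exchanges the two orders and preserves $N_P$ and $V$. So we assume $m<\mu$. We first construct a real $b\in S^{1-m,1-\mu}$ such that $\{p,b\}=1$ for large $|x|$.

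By \eqref{eq:euler}, for $E>p(R_0,\xi)$ the equation $p(y,\xi)=E$ has a unique solution $y=y(E,\xi)>R_0$. It satisfies $y\asymp E^{1/\mu}\jp\xi^{-m/\mu}$, and implicit differentiation gives
\[
|\partial_E^k\partial_\xi^ly|\le C_{kl}E^{\frac1\mu-k}\jp\xi^{-\frac m\mu-l}.
\]
For $E>\max_{|\eta|\le|\xi|}p(R_0,\eta)$ put $W(E,\xi)=-\int_0^\xi\partial_Ey(E,\eta)\,d\eta$. Since $m/\mu<1$,
\[
|\partial_E^k\partial_\xi^lW|\le C_{kl}E^{\frac1\mu-1-k}\jp\xi^{1-\frac m\mu-l}.
\]
By \eqref{eq:p}, if $R_1$ is large, then $b(x,\xi)=W(p(x,\xi),\xi)$ is defined for $x\ge R_1$ and all $\xi$. It satisfies there the estimates of $S^{1-m,1-\mu}$, and
\[
\{p,b\}=-\partial_xp\cdot(\partial_\xi W)(p,\xi)=\partial_xp\cdot(\partial_Ey)(p,\xi)=1 .
\]
We do the same for $x\le-R_1$ and multiply by a cutoff in $x$. This gives the required $b$.

We have $([P,\Op(b)]e_j,e_j)=0$ for all $j$. Since $\Gamma_2$ is symmetric, $i[P,\Op(b)]-\Op(\{p,b\})$ belongs to $L^{-2,-2}$ and is therefore of trace class. Moreover $\int_{p\le\lambda}\{p,b\}=0$, because the flow of $p$ preserves the compact set $\{p\le\lambda\}$ and the volume. Hence $\cR_\lambda(\{p,b\})=O(1)$.

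The symbol $a=1-\{p,b\}\in S^{0,0}$ vanishes for large $|x|$. Along any scaling sequence of type $\psi$, the family $(a\,g(p/\lambda)^2)\circ\kappa$ is thus bounded in $C_c^\infty(\Omega_\psi)$. Lemma \ref{lem:ell} and Proposition \ref{prop:local} give $\cR_\lambda(a)=O(1)$. Therefore $\cR_\lambda(1)=O(1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp} and an example}\label{sec:ex}

The remainder on closed manifolds is sharp because of the multiplicities of spherical harmonics. We show that a positive proportion of these survive, as quasimodes, when a small polar cap is replaced by an end.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Fourier conjugation we may assume $m<\mu$. Identify $\R^n$ with $\Sph^n$ minus the north pole, and let $\theta$ be the spherical distance from that pole. The identification is unitary on half-densities. The operator $Q=(1-\Delta_{\Sph^n})^{m/2}$ is classical and elliptic of order $m$ \cite{Se}. Take $\chi\in C_c^\infty(\R^n;[0,1])$ with $\chi=1$ for $\theta\ge\frac1{16}$, and set
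\[
P=\chi Q\chi+(1-\chi)P_{m,\mu}(1-\chi).
\]
This is a positive selfadjoint element of $EL^{m,\mu}_\cl(\R^n)$.

The spherical harmonics of degree $k$ on $\Sph^n$ have an orthonormal basis of functions $f=f_{k\ell}(\theta)Y_\ell$, where $Y_\ell$ runs through bases of the harmonics of degrees $\ell\le k$ on $\Sph^{n-1}$. Keep those with $\ell\ge k/2$. Their number is $D_k\asymp k^{n-1}$. They satisfy $Qf=\tau_kf$, where $\tau_k=(1+k(k+n-1))^{m/2}$.

Let $\phi(\theta)$ be real, smooth on $\Sph^n$, and supported in $\{\theta\le\frac14\}$. Keeping only the angular part of the gradient and then integrating by parts, we obtain
\[
4k^2\|\phi f\|^2\le\ell(\ell+n-2)\Big\|\frac{\phi f}{\sin\theta}\Big\|^2\le\|\nabla(\phi f)\|^2=k(k+n-1)\|\phi f\|^2+\|\phi'f\|^2 .
\]
Hence $\|\phi f\|\le k^{-1}\|\phi'f\|$ for $k\ge n$. Iterating with nested cutoffs gives $\|f\|_{L^2(\theta\le1/8)}=O(k^{-\infty})$, uniformly over the chosen $f$.

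Let $\chi_0$ be smooth, equal to $1$ for $\theta\ge\frac18$ and to $0$ for $\theta\le\frac1{16}$. Then $(1-\chi_0)f$ is $O(k^{-\infty})$ in $L^2(\Sph^n)$ and $O(k^l)$ in $H^l(\Sph^n)$ for each $l$. By interpolation, it is $O(k^{-\infty})$ in every Sobolev norm. Consequently
\[
(P-\tau_k)\chi_0f=-\chi(Q-\tau_k)(1-\chi_0)f=O(k^{-\infty})\quad\text{in }L^2 .
\]
The $D_k$ functions $\chi_0f$ are orthonormal up to $O(k^{-\infty})$, and $D_k$ grows polynomially. For each $K$ and large $k$, they therefore span a space of dimension $D_k$ on which $P-\tau_k$ has norm less than $k^{-K}$. By the spectral theorem,
\[
N_P(\tau_k+k^{-K})-N_P(\tau_k-k^{-K})\ge D_k\asymp\tau_k^\gamma .
\]
A finite combination of functions $\lambda^a(\log\lambda)^b$ varies by $o(1)$ on these intervals if $K$ is large. The theorem follows.
\end{proof}

\begin{proposition}\label{prop:model}
Let $n\ge2$ and $\nu\ne2$. Then $P=P_{m,\mu}$ satisfies the hypothesis of Theorem \ref{thm:DG}. If $m=\mu$, the remainder in \eqref{eq:CD} is $o(\lambda^\gamma\log\lambda)$. If $m\neq\mu$, then
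\[
N_P(\lambda)=A(\nu)\,\lambda^{\frac n{m_-}}+A(1/\nu)\,\lambda^{\frac n{m_+}}+o(\lambda^\gamma),\qquad A(t)=\frac{2^{1-n}\,\Gamma\big(\frac{n(t-1)}2\big)}{n\,\Gamma\big(\frac n2\big)\Gamma\big(\frac{nt}2\big)},
\]
where the second term is omitted for $\nu>\frac n{n-1}$. For $1<\nu\le\frac n{n-1}$ we have $A(1/\nu)<0$.
\end{proposition}

\begin{proof}
Let $m=\mu$. Along the flow of $(|x||\xi|)^m$, both $|x||\xi|$ and $x\cdot\xi$ are constant, and $\frac d{dt}\log|x|=m(|x||\xi|)^{m-2}x\cdot\xi$. So the periodic points lie in the null set $\{x\cdot\xi=0\}$.

Let $m\ne\mu$; by symmetry we assume $m<\mu$. On the level set $\{p_\psi=1\}$ we have $|x||\xi|=f(r)$, where $r=\log|x|$ and $f(r)=e^r(1+e^{2r})^{-\nu/2}$. The function $\log f$ is strictly concave, with limiting slopes $1$ and $1-\nu$. At its maximum point, $(\log f)''=-1/\beta$ with $\beta=\frac\nu{2(\nu-1)}$. Let $f_0=\max f$.

The angular momentum $x\wedge\xi$ is conserved, and $\dot x$ is parallel to $\xi$. If $c=|x\wedge\xi|\in(0,f_0)$, the motion is planar and $r$ oscillates between the two solutions of $f(r)=c$. In passing from one to the other, the polar angle changes by
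\[
\Theta(c)=\int_{f>c}\frac{c\,dr}{\sqrt{f(r)^2-c^2}} .
\]
The trajectory can be periodic only if $\Theta(c)\in\pi\mathbb Q$.

Define an increasing analytic change of variable $r=r(y)$ by $f^2=f_0^2-y^2$. Then
\[
\Theta(c)=c\int_{-\pi/2}^{\pi/2}r'\Big(\sqrt{f_0^2-c^2}\,\sin\varphi\Big)\,d\varphi .
\]
So $\Theta$ is analytic on $(0,f_0)$ and tends to $\pi f_0r'(0)=\pi\sqrt\beta$ as $c\to f_0$. As $c\to0$, bounded $r$-intervals contribute $O(c)$ to $\Theta(c)$. On the two remaining half-lines we substitute $f=ct$, and dominated convergence gives
\[
\Theta(c)\to\Big(1+\frac1{\nu-1}\Big)\int_1^\infty\frac{dt}{t\sqrt{t^2-1}}=\pi\beta .
\]
For $\nu\ne2$ we have $\beta\neq1$, so $\Theta$ is not constant. Periodic trajectories therefore occur only for countably many values of $c$, and they form a null set.

Finally, $p=\jp x^\mu\jp\xi^m$ modulo $S^{m-2,\mu-2}$. Up to a function holomorphic for $\operatorname{Re}z>\frac{n-2}{m_-}$, the function $Z(z)$ thus equals
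\[
(2\pi)^{-n}\iint\jp x^{-\mu z}\jp\xi^{-mz}\,dx\,d\xi=2^{-n}\,\frac{\Gamma\big(\frac{mz-n}2\big)\Gamma\big(\frac{\mu z-n}2\big)}{\Gamma\big(\frac{mz}2\big)\Gamma\big(\frac{\mu z}2\big)} .
\]
The only possible poles in that half-plane are $n/m$ and $n/\mu$. The asymptotic formulae now follow from Theorem \ref{thm:NV} and \eqref{eq:res}. The sign of $A(1/\nu)$ follows from $\Gamma<0$ on $[-\frac12,0)$.
\end{proof}

\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{subsection}{0}
\setcounter{equation}{0}

\subsection{The expansion of the volume}

\begin{proof}[Proof of Proposition \ref{prop:vol}]
The continuation argument is the one used for the spectral $\zeta$-function in \cite{BC}. For $a\in S_\cl^{0,0}$ let $Z_a(z)=(2\pi)^{-n}\int a\,p^{-z}$. The region $|x|,|\xi|\ge1$ contributes
\[
\int_0^1\!\!\int_0^1u^{mz-n-1}v^{\mu z-n-1}F(u,v;z)\,du\,dv,\qquad F=(2\pi)^{-n}\int_\Sigma a\,\tilde p^{-z}\,d\sigma .
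\]
The function $F$ is smooth on $[0,1]^2$ and entire in $z$. Its $(u,v)$-derivatives of order $l$ are $O(\jp z^l)$ in vertical strips. Apply Taylor's formula of order $J>n$ in $u$ and then in $v$. A term $F_{jk}(z)u^jv^k$ gives
\begin{equation}\label{eq:Fjk}
\frac{F_{jk}(z)}{(mz-n+j)(\mu z-n+k)} .
\end{equation}
A term containing a Taylor remainder gives a function holomorphic for $\operatorname{Re}z>(n-J)/m_+$, divided by at most one of these two linear factors. The other three regions determined by $|x|=1$ and $|\xi|=1$ are treated in the same way, with at most one of the variables $u,v$. This proves the statement on the poles. It also shows that $Z_a(z)=O(|z|^{2J})$ for $|\operatorname{Im}z|\ge1$ in closed vertical strips of that half-plane. The exponent $2J$ does not depend on $a$.

We next improve this bound to rapid decay. Let $\omega\in C^\infty(\R;[0,1])$ vanish on $(-\infty,R_0]$ and equal $1$ on $[2R_0,\infty)$. Let
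\[
L_0=\omega(|\xi|)\,\xi\cdot\partial_\xi+\omega(|x|)\,x\cdot\partial_x .
\]
By \eqref{eq:euler}, $L_0p\asymp p$ outside a compact set. There the vector field $L=(p/L_0p)L_0$ satisfies $Lp^{-z}=-zp^{-z}$. If $a\in S^{0,0}_\cl$ is supported outside that compact set, integration by parts gives $zZ_a=Z_{\operatorname{div}(aL)}$. The symbol $\operatorname{div}(aL)$ belongs to $S^{0,0}_\cl$ and is supported in $\supp a$. By iteration, $Z_a$ decays rapidly in vertical strips.

Fix such an $a$ with $1-a$ compactly supported. By Mellin inversion, for $\sigma_0>n/m_-$,
\[
(2\pi)^{-n}\int_{p\le\lambda}a=\frac1{2\pi i}\int_{\operatorname{Re}z=\sigma_0}Z_a(z)\lambda^z\,\frac{dz}z .
\]
Move the contour to $\operatorname{Re}z=\gamma-\delta$, with $\delta>0$ small. The function $Z_{1-a}$ is entire, and $(2\pi)^{-n}\int_{p\le\lambda}(1-a)=Z_{1-a}(0)$ for large $\lambda$. If $\gamma>0$, this constant is absorbed in the error. If $\gamma=0$, it is the residue of $Z_{1-a}(z)\lambda^z/z$ at $0$. This proves \eqref{eq:res}.

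We compute the coefficients for $m<\mu$; for $m>\mu$ one exchanges $u$ and $v$. The only possible poles in $[\gamma,\infty)$ are $n/m$, $\gamma$ and $n/\mu$. We have $n/\mu>\gamma$ exactly when $n=1$ or $\nu<\frac n{n-1}$. The point $\gamma$ belongs to both sequences exactly when $n=1$ or $\nu=\frac n{n-1}$. This gives the form of the expansion.

At $n/m$ the residue of $Z$ is $\frac1m(2\pi)^{-n}\int_{|\xi|=1}p_\psi^{-n/m}=\frac nm(2\pi)^{-n}\vol\{p_\psi\le1\}$, which gives \eqref{eq:c0}.

If $n/\mu>\gamma$, the residue at $n/\mu$ is $\frac1\mu(2\pi)^{-n}I(n/\mu)$, where $I(z)$ is the continuation of $\int_{|x|=1}p_e^{-z}$. Since $p_e=p_{\psi e}(1+O(|\xi|^{-1}))$ for large $|\xi|$, we have
\[
I(z)=\lim_{R\to\infty}\Big[\int_{|x|=1,\,|\xi|\le R}p_e^{-z}-\frac{R^{n-mz}}{n-mz}\int_\Sigma p_{\psi e}^{-z}\,d\sigma\Big],\qquad\operatorname{Re}z>\gamma,\quad z\ne\frac nm .
\]
At $z=n/\mu$, the two terms in the bracket are $n$ times the two volumes in \eqref{eq:c1}. This proves \eqref{eq:c1}.

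For the logarithmic term take $a=1$. If $n\ge2$ and $\nu=\frac n{n-1}$, the double pole comes from \eqref{eq:Fjk} with $(j,k)=(1,0)$. So $c_{\log}=F_{10}(\gamma)/(m\mu\gamma)$, which is \eqref{eq:clog}. If $n=1$, then $\gamma=0$. Since $p^0=1$, every Taylor coefficient of positive order vanishes at $z=0$. Only the term \eqref{eq:Fjk} with $(j,k)=(1,1)$ can then give a pole of $Z$ at $0$, and this pole is simple. Hence $c_{\log}=F_{11}'(0)/(m\mu)$, which is again \eqref{eq:clog}.
\end{proof}

\subsection{The Tauberian theorem}

\begin{proof}[Proof of Theorem \ref{thm:taub}]
We may assume that the integral in the statement is finite. Fix a Schwartz function $\varrho\ge0$ with $\int\varrho=1$ and $\supp\widehat\varrho\subset[-1,1]$. Choose $c$ with $\int_{-c}^c\varrho=\frac34$, and put $\varrho_S=S\varrho(S\,\cdot)$. Then
\[
D*\varrho_S(\tau)=\frac1{2\pi}\int e^{is\tau}\,\widehat\varrho(s/S)\,\frac{\widehat{\mathfrak m}(s)}{is}\,ds,
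\]
because the two sides have the same derivative and tend to $0$ at $-\infty$. So $|D*\varrho_S|\le I:=\frac1{2\pi}\int_{-S}^S|\widehat{\mathfrak m}(s)/s|\,ds$.

Let $\Delta=\sup|D|$ and $\eta=2c\Lambda/S+\varepsilon$. The hypothesis gives
\[
D*\varrho_S(\tau+c/S)\ge\tfrac34(D(\tau)-\eta)-\tfrac14\Delta,\qquad D*\varrho_S(\tau-c/S)\le\tfrac34(D(\tau)+\eta)+\tfrac14\Delta .
\]
Therefore $\frac34\Delta\le I+\frac34\eta+\frac14\Delta$, that is, $\Delta\le2I+\frac32\eta$.
\end{proof}

\subsection{Egorov's theorem along a scaling sequence}

\begin{proof}[Proof of Lemma \ref{lem:egorov}]
Since $q_h\to q$, the flow $\Phi^h_t$ of $q_h$ is defined on $\supp b$ for $|t|\le T$ and small $h$. These trajectories stay in a fixed compact subset of $\Omega$, and the flow converges to $\Phi_t$ with all derivatives. By Lemma \ref{lem:sc}, for bounded $f$,
\[
\frac ih[H,\Op_h(f)]=\Op_h\big(\{q_h,f\}+h\mathcal D_hf\big)+O_1(h^K),
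\]
where $\mathcal D_h$ is linear, preserves boundedness and does not enlarge supports. Put $b^{(0)}_t=b\circ\Phi^h_t$, and solve successively
\[
\partial_tb^{(l)}_t=\{q_h,b_t^{(l)}\}+\mathcal D_hb_t^{(l-1)},\qquad b_0^{(l)}=0 .
\]
These functions are supported in $\Phi_{-t}^h(\supp b)$. They and their $t$-derivatives are bounded in $C_c^\infty(\Omega)$.

Let $b_t=\sum_{l<K+n}h^lb_t^{(l)}$ and $B_t=\Op_h(b_t)$. Then $\partial_tB_t-\frac ih[H,B_t]=O_1(h^K)$. Integrating the derivative of $U(t)B_tU(-t)$, we get $B_0U(t)=U(t)B_t+O_1(h^K)$. This is the required identity, with $c_t=\int_0^1(\partial_tb)_{\theta t}\,d\theta$. The convergence of $c_t$ follows from $\partial_tb_t=\{q_h,b\}\circ\Phi_t^h+O(h)$.
\end{proof}

\subsection{Almost everywhere completeness of the flow}

\begin{proof}[Proof of Lemma \ref{lem:complete}]
Let $q$ be the dominant symbol. By homogeneity, it suffices to work in the invariant set $\cE=\{1\le q\le2\}$. We consider positive times; negative times are treated in the same way.

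If $m=\mu$, then $|x||\xi|\asymp1$ on $\cE$, and $\{q,\log|x|\}=O(q/(|x||\xi|))$ is bounded there. On bounded time intervals every trajectory thus stays in a compact set, so the flow is complete.

If $m<\mu$, we use the classical flux argument. On $\cE$ we have $|\xi|\asymp\jp x^{-\nu}$, so the sets $\cE\cap\{|x|\le R\}$ are compact. A trajectory with finite lifespan therefore satisfies $|x|\to\infty$. Let $\phi_R=\phi(|x|/R)$, where $\phi$ is smooth, $\phi=0$ on $[0,1]$ and $\phi=1$ on $[2,\infty)$. On $\cE$, the function $\{q,\phi_R\}$ is $O(R^{\nu-1})$, and its support has volume $O(R^{n(1-\nu)})$.

Let $\mathcal N$ be the set of points of $\cE$ with lifespan at most $T$. Along a trajectory starting in $\mathcal N\cap\{|x|\le R\}$, the function $\phi_R$ passes from $0$ to $1$. So the integral of $|\{q,\phi_R\}|$ over its lifespan is at least $1$. We integrate over the starting points and use the invariance of the volume:
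\[
\vol(\mathcal N\cap\{|x|\le R\})\le T\int_\cE|\{q,\phi_R\}|\le CT\,R^{-(n-1)(\nu-1)} .
\]
Letting $R\to\infty$ gives $\vol\mathcal N=0$, for every $T$.

If $m>\mu$, then $|x|\asymp\jp\xi^{-\nu}$ on $\cE\subset T^*Y$. The same argument applies with $\phi_R=\phi(|\xi|/R)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBC} U.~Battisti, M.~Borsero, S.~Coriasco, \emph{Sharp Weyl estimates for tensor products of pseudodifferential operators}, arXiv:1411.2133.

\bibitem{BC} U.~Battisti, S.~Coriasco, \emph{Wodzicki residue for operators on manifolds with cylindrical ends}, Ann. Global Anal. Geom. \textbf{40} (2011), 223--249.

\bibitem{Co} H.O.~Cordes, \emph{The Technique of Pseudodifferential Operators}, Cambridge Univ. Press, 1995.

\bibitem{CD} S.~Coriasco, M.~Doll, \emph{Weyl law on asymptotically Euclidean manifolds}, Ann. Henri Poincar\'e \textbf{22} (2021); arXiv:1912.13402.

\bibitem{CKW} S.~Coriasco, P.~Kleinhenz, J.~Wunsch, \emph{Hypoellipticity on time-periodic space-times}, arXiv:2609.01774 (2026).

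\bibitem{CM} S.~Coriasco, L.~Maniccia, \emph{On the spectral asymptotics of operators on manifolds with ends}, Abstr. Appl. Anal. \textbf{2013}, Article ID 909782; arXiv:1202.2846.

\bibitem{DS} M.~Dimassi, J.~Sj\"ostrand, \emph{Spectral Asymptotics in the Semi-Classical Limit}, Cambridge Univ. Press, 1999.

\bibitem{DG} J.J.~Duistermaat, V.~Guillemin, \emph{The spectrum of positive elliptic operators and periodic bicharacteristics}, Invent. Math. \textbf{29} (1975), 39--79.

\bibitem{ES} Y.~Egorov, B.-W.~Schulze, \emph{Pseudo-Differential Operators, Singularities, Applications}, Birkh\"auser, 1997.

\bibitem{Es} C.-G.~Esseen, \emph{Fourier analysis of distribution functions}, Acta Math. \textbf{77} (1945), 1--125.

\bibitem{Ho68} L.~H\"ormander, \emph{The spectral function of an elliptic operator}, Acta Math. \textbf{121} (1968), 193--218.

\bibitem{Ho3} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

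\bibitem{Iv98} V.~Ivrii, \emph{Microlocal Analysis and Precise Spectral Asymptotics}, Springer, 1998.

\bibitem{Iv16} V.~Ivrii, \emph{100 years of Weyl's law}, Bull. Math. Sci. \textbf{6} (2016); arXiv:1608.03963.

\bibitem{MP} L.~Maniccia, P.~Panarese, \emph{Eigenvalue asymptotics for a class of md-elliptic $\psi$do's on manifolds with cylindrical exits}, Ann. Mat. Pura Appl. \textbf{181} (2002), 283--308.

\bibitem{Me} R.~Melrose, \emph{Geometric Scattering Theory}, Cambridge Univ. Press, 1995.

\bibitem{Ni} F.~Nicola, \emph{Trace functionals for a class of pseudo-differential operators in $\R^n$}, Math. Phys. Anal. Geom. \textbf{6} (2003), 89--105.

\bibitem{Pa} C.~Parenti, \emph{Operatori pseudo-differenziali in $\R^n$ e applicazioni}, Ann. Mat. Pura Appl. \textbf{93} (1972), 359--389.

\bibitem{PR} V.~Petkov, D.~Robert, \emph{Asymptotique semi-classique du spectre d'hamiltoniens quantiques et trajectoires classiques p\'eriodiques}, Comm. Partial Differential Equations \textbf{10} (1985), 365--390.

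\bibitem{Sc} E.~Schrohe, \emph{Spaces of weighted symbols and weighted Sobolev spaces on manifolds}, in: Lecture Notes in Math. 1256, Springer, 1987, 360--377.

\bibitem{Se} R.T.~Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. \textbf{10} (1967), 288--307.

\bibitem{Zi} L.~Zielinski, \emph{Sharp spectral asymptotics and Weyl formula for elliptic operators with non-smooth coefficients}, Math. Phys. Anal. Geom. \textbf{2} (1999), 291--321.

\bibitem{Zw} M.~Zworski, \emph{Semiclassical Analysis}, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
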